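# The switch chain on monotone graphs has quadratic relaxation time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the switch Markov chain on the perfect matchings of any monotone bipartite graph with $n+n$ vertices has relaxation time $O(n^2)$. This is the optimal order; the previous bound was $O(n^6)$. The mixing-time bound improves from $O(n^7\log n)$ to $O(n^3\log n)$. For maximum degree $\Delta$ we also prove the bound $O(\Delta\log\Delta\cdot n^2\log n)$, which gives the order conjectured by Diaconis, Graham and Holmes when $\Delta$ is bounded.

## 1. Introduction

A bipartite graph with $n+n$ vertices is *monotone* if its biadjacency matrix can be ordered so that the ones in row $i$ fill an interval $[l_i,r_i]$, with $l_i$ and $r_i$ nondecreasing in $i$. These are the bipartite permutation graphs. Their perfect matchings are the permutations with $l_i\le\pi(i)\le r_i$, which arise in tests for doubly truncated data [EP].

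Diaconis, Graham and Holmes [DGH] proposed sampling these matchings by the *switch chain*: choose $i,j\in[n]$ independently and uniformly, and exchange $\pi(i)$ and $\pi(j)$ if the result is a perfect matching. They conjectured that $O(n^2\log n)$ steps suffice.

**Previous results.** Dyer, Jerrum and Müller [DJM] proved by canonical paths that the relaxation time is $O(n^6)$ and the mixing time is $O(n^7\log n)$. To my knowledge these bounds have not been improved. Dyer and Müller extended the argument to quasimonotone graphs [DM1], and showed that those graphs can be recognised in polynomial time [DM2].

Hanlon [Ha] found the spectrum for one-sided restrictions. Blumberg [Bl] proved the mixing bound $\Delta^{O(\Delta)}n^4$ for convex graphs with row degrees at most $\Delta$. For biconvex graphs, a slightly larger class than monotone graphs, mixing can take exponential time [Bl, Ma]. Much more elaborate algorithms sample perfect matchings of all bipartite graphs [JSV], and now of all graphs [O], in polynomial time. They do not determine the speed of the switch chain.

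**New results.** Let $G$ be a monotone graph with $n+n$ vertices, maximum degree $\Delta$ and at least two perfect matchings. All constants below are absolute.

**Theorem 1.** *There is $c>0$ such that every nontrivial eigenvalue $\beta$ of the switch chain on $G$ satisfies $|\beta|\le 1-c/n^2$. Consequently*
$$t_{\rm mix}(\varepsilon)=O\big(n^2(n\log\Delta+\log\varepsilon^{-1})\big).$$

**Theorem 2.** *The switch chain on $G$ satisfies*
$$t_{\rm mix}(\varepsilon)=O\big(n^2(\Delta\log\Delta\,\log n+\log\varepsilon^{-1})\big).$$

For $n/2$ disjoint 4-cycles the chain is a lazy walk on a hypercube, with spectral gap $4/n^2$ and mixing time of order $n^2\log n$. So the gap in Theorem 1 is optimal up to a constant, and so is Theorem 2 for bounded $\Delta$.

Theorem 1 also answers the question posed by the statistical application. Under the null hypothesis the observed permutation is uniform. If the chain starts there, the average of any statistic $f$ over $T$ steps has variance $O(n^2/T)\operatorname{Var}f$.

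I do not prove the worst-case mixing bound $O(n^2\log n)$ for unbounded degree, and I do not treat nonbipartite quasimonotone graphs.

**Method.** We square the generator and group terms by triples of rows, following [BCDP, Ca]; see [FQW] for related work on the fixed-margin swap chain. Some triples contribute negatively. We cancel them using the combinatorial Laplacian [Ec] of a 2-complex attached to each matching.

This cancellation leaves no constant to spare, much as for the monomer–dimer model at activity 1, which was recently treated by other means [CCZ]. The main work, in Sections 4 and 5, is to show that the leftover squares still control the Dirichlet form, uniformly in the degrees.

Section 6 applies the same estimates to a log-Sobolev extremiser. It was motivated by [MY] and [SY], which derive log-Sobolev inequalities from spectral and curvature information.

We write $X\lesssim Y$ for $X\le CY$ with $C$ absolute. Sums and norms over matchings use counting measure.

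## 2. Rooks, arcs and triples

Let $B\subseteq[n]^2$ be the set of ones of the matrix. We use only the following property, which follows from the definition and passes to submatrices.

> **(M)** If $i\le i'$, $j\le j'$ and $(i,j'),(i',j)\in B$, then $[i,i']\times[j,j']\subseteq B$.

A *state* $\pi\in\Omega$ is a perfect matching, viewed as a set of $n$ cells called *rooks*. For cells $x=(x_1,x_2)$ and $y=(y_1,y_2)$, write $x\prec y$ if $x_1<y_1$ and $x_2<y_2$. Two rooks *cross* if neither precedes the other. *Switching* $x,y$ replaces them by $(x_1,y_2),(y_1,x_2)$.

By (M), crossing rooks can always be switched. So any subset of the rooks can be sorted into increasing order by switches. In particular, the identity is a state and the switch graph on $\Omega$ is connected.

Write $x\to y$ if $x\prec y$ and $(x_1,y_2),(y_1,x_2)\in B$. This relation depends only on the two cells. If both are rooks of $\pi$, we call $e=(x,y)$ an *arc* of $\pi$, with *tail* $x$ and *head* $y$, and write $\pi^e$ for the result of the switch. Every edge of the switch graph is $\{\pi,\pi^e\}$ for exactly one pair $(\pi,e)$.

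For a rook $z$, let $\operatorname{In}(z)$ and $\operatorname{Out}(z)$ be its sets of in- and out-neighbours, and put
$$a(z)=|\operatorname{In}(z)|,\qquad b(z)=|\operatorname{Out}(z)|,\qquad d(z)=a(z)+b(z).$$
If $x,y\in\operatorname{In}(z)$, then $(x_1,z_2),(z_1,y_2)\in B$, so $(x_1,y_2)\in B$ by (M). This gives:

> **(N)** The rows and columns of $\operatorname{In}(z)\cup\{z\}$ span an all-ones submatrix. The same holds for $\operatorname{Out}(z)\cup\{z\}$.

Rotating $B$ through $180^\circ$ preserves (M) and reverses all arcs. We call this the *mirror* symmetry.

A *triple class* $\Theta$ consists of three rows together with all states that agree with a given state outside those rows. We name its states by permutations of $123$. If $213$ or $132$ is absent, uncrossing shows that $\Theta$ has at most two states. Otherwise its $3\times3$ submatrix contains all seven tridiagonal cells, and there are three types.

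| Type | Cells present among $(1,3),(3,1)$ | Switch graph on $\Theta$ |
|---|---|---|
| *path* | neither | the path $213,\,123,\,132$ |
| *square* | one | a 4-cycle on $213,123,132$ and one of $312,231$ |
| *full* | both | $K_{3,3}$ |

Two distinct switches at a state that share a rook lie in a unique class of one of these types. A *chain* $x\to y\to z$ is the state $123$ of such a class. We give triples of rooks, and in particular chains, the type of their class.

## 3. A sum-of-squares inequality

Let $L$ be the Laplacian of the switch graph. The transition matrix of the chain is $I-2L/n^2$. Fix $f:\Omega\to\mathbb R$ and set
$$\omega_\pi(e)=|f(\pi^e)-f(\pi)|,\qquad \mathcal E=\langle f,Lf\rangle=\sum_{\pi,e}\omega_\pi(e)^2 .$$
We omit $\pi$ from the notation when it is fixed.

**Second differences.** For disjoint arcs $s,t$ of $\pi$, put
$$\delta_\pi(s,t)=f(\pi)-f(\pi^s)-f(\pi^t)+f(\pi^{st}).$$
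Then $|\omega_{\pi^t}(s)-\omega_\pi(s)|\le|\delta_\pi(s,t)|$. Call $s,t$ *near* if some cell of $B$ lies in a row of one and a column of the other. Let $H=\sum\delta_\pi(s,t)^2$, summed over states and ordered pairs of disjoint arcs. Let $H_0$ be the part of this sum over near pairs.

**Divergence and curl.** In a fixed state, regard $\omega$ as a flow along the arcs. Put
$$I(z)=\sum_{x\to z}\omega(x,z),\qquad O(z)=\sum_{z\to y}\omega(z,y),\qquad D(z)=I(z)-O(z).$$
Let $w$ be the antisymmetric function on pairs of rooks that equals $\omega$ on arcs and vanishes on pairs not joined by an arc. For a full triple of rooks $T=\{x,y,z\}$, put
$$\operatorname{curl}(T)=|w(x,y)+w(y,z)+w(z,x)|.$$

**Defects of classes.** Put $\sigma(\Theta)=\sum_{\pi\in\Theta}\operatorname{sgn}(\pi)f(\pi)$, with signs taken in $S_3$. Define $\rho(\Theta)\ge0$ by
$$\rho(\Theta)^2=\begin{cases}0&\text{path},\\ 2\sigma(\Theta)^2&\text{square},\\ 3\sigma(\Theta)^2+\sum_{\pi\in\Theta}\operatorname{curl}_\pi^2&\text{full},\end{cases}$$
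where $\operatorname{curl}_\pi$ is the curl of the three rooks of $\pi$ in the rows of $\Theta$. Finally, let
$$R=H_0+\sum_\Theta\rho(\Theta)^2+\sum_{\pi}\sum_{z\in\pi}D(z)^2+\sum_\pi\sum_{\substack{x\to y\to z\\ \text{square}}}\omega(x,y)\,\omega(y,z).$$

**Proposition 3.** $\|Lf\|^2\ge R+(H-H_0)$.

*Proof.* Expand $\sum_\pi (Lf(\pi))^2$ over ordered pairs of switches at $\pi$. Equal pairs contribute $2\mathcal E$.

On a 4-cycle, the products of the two differences at each corner sum to the square of the alternating sum of $f$. Hence disjoint pairs contribute $H$, and each square class contributes $2\sigma^2$. A path class with chain $x\to y\to z$ contributes at least $-2\omega(x,y)\omega(y,z)$.

A full class with Laplacian $L_\Theta$ contributes $\langle f,(L_\Theta^2-2L_\Theta)f\rangle$. The eigenvalues of $L_\Theta$ are $0,3,6$, and the sign function spans the eigenspace for $6$. So the contribution is $\langle f,L_\Theta f\rangle+3\sigma^2$.

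Let $F(e)$ be the number of full triples containing the arc $e$. We have shown that
$$\|Lf\|^2\ge H+\sum_{\text{square}}2\sigma^2+\sum_{\text{full}}3\sigma^2+\sum_\pi\Big[\sum_e(2+F(e))\,\omega(e)^2-2\sum_{\text{path chains}}\omega\omega'\Big],$$
where $\omega\omega'$ is the product over the two arcs of a chain. The proposition now follows from this identity, valid in every state:
$$\sum_zD(z)^2+\sum_{T\text{ full}}\operatorname{curl}(T)^2=\sum_e(2+F(e))\,\omega(e)^2-2\sum_{\text{path or square chains}}\omega\omega' .$$

To check it, expand the left side. The squared terms clearly agree. Two arcs with a common head or a common tail span a full triple, by (N). Their product has coefficient $2$ in the divergence and $-2$ in the curl. Two arcs forming a chain have coefficient $-2$ in the divergence, and the curl cancels this exactly when the chain is full. ∎

The next two sections prove the following estimate.

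**Proposition 4.** $\mathcal E\lesssim R$.

## 4. Fluctuations of the divergence

A switch upstream of $z$ changes $D(z)$ by a predictable amount. We use this to show that $D$ cannot be small in all states at once.

**Lemma 5.** *Let $x'\to x\to z$ be a chain of $\pi$ with class $\Theta$, and let $t=(x',x)$.*

*(a) If $y$ is one of the two rooks created by switching $t$, and $y\to z$, then $|\omega_{\pi^t}(y,z)-\omega_\pi(x,z)|\lesssim\rho(\Theta)$.*

*(b) Let $\gamma$ be $\omega_\pi(x,z)$, $0$ or $\omega_\pi(x',x)$ according as $\Theta$ is path, square or full. Then*
$$\big|D_\pi(z)-D_{\pi^t}(z)-\gamma\big|\lesssim\rho(\Theta)+\sum_s|\delta_\pi(s,t)|,$$
*where $s$ runs over the arcs at $z$ that are disjoint from $t$.*

*Proof.* Here $\pi=123$ and $\pi^t=213$. The number of rooks $y$ as in (a) is $0$, $1$ or $2$ for the three types.

In the square case the two signed differences differ by $\sigma$. In the full case
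$$[f(231)-f(213)]-[f(132)-f(123)]=\sigma+f(321)-f(312),$$
and $|f(321)-f(312)|=\operatorname{curl}_{312}$, because $312$ has only one arc. The same holds with $231$ and $312$ exchanged. This proves (a).

For (b), the arcs at $z$ disjoint from $t$ account for the sum over $s$. By (a), up to an error $\lesssim\rho(\Theta)$, the remaining change is $\omega(x,z)$, $0$ or $\omega(x',z)-\omega(x,z)$ in the three cases. The last quantity differs from $\omega(x',x)$ by $\operatorname{curl}_{123}$ in absolute value. ∎

For an arc $e=(x,z)$, define:

- $p(e)$, the number of $x'\in\operatorname{In}(x)$ for which $x'\to x\to z$ is a path chain;
- $q(e)$, the sum of $\omega(x',x)$ over those $x'\in\operatorname{In}(x)$ for which it is a full chain;
- $N(e)=a(x)+d(z)$.

**Lemma 6.**
$$\sum_{\pi,e}\frac{\omega(e)\,\big(p(e)\,\omega(e)+q(e)\big)}{N(e)}\lesssim\sqrt{R\,(\mathcal E+R)}.\tag{1}$$

*Proof.* Fix a cell $z$. A *$z$-move* is a switch from $\pi$ to $\pi^t$, where $z\in\pi$ and $t=(x',x)$ with $x'\to x\to z$. Put
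$$\theta_t=\omega_\pi(x,z),\qquad N_t=N_\pi(x,z),\qquad j(\pi,t)=\theta_t/N_t .$$
These quantities do not depend on the tail $x'$. The $z$-moves starting at a fixed $\pi$ satisfy
$$\sum_t\frac{\theta_t^2}{N_t}\le\sum_{x\to z}\omega(x,z)^2,\qquad \sum_t\frac1{N_t}\le a(z),\qquad \sum_{t\ni v}\frac1{N_t}\le2\quad\text{for each rook }v.\tag{2}$$
For the last bound, note that $v$ is the head of at most $a(v)$ such moves and the tail of at most $a(z)$. The first bound, summed over $\pi$ and $z$, gives $\sum\theta_t^2/N_t\le\mathcal E$.

For a state $\pi\ni z$, let $\psi_z(\pi)$ be the sum of $j$ over the $z$-moves starting at $\pi$, minus the sum over those ending at $\pi$. Then
$$\sum_z\sum_{\pi\ni z}D_\pi(z)\psi_z(\pi)=\sum_z\sum_{z\text{-moves}}j(\pi,t)\big(D_\pi(z)-D_{\pi^t}(z)\big).\tag{3}$$

Insert Lemma 5(b) on the right. The main terms sum to the left side of (1). Each move has at most $1+d(z)\le N_t$ error terms. Every $\delta$ that occurs belongs to a near pair, and each $\rho$ or $\delta$ occurs a bounded number of times. By Cauchy–Schwarz, the total error is
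$$\lesssim\Big(R\sum j^2N_t\Big)^{1/2}\le\sqrt{R\,\mathcal E}.$$
By Cauchy–Schwarz on the left of (3), it remains to prove
$$\sum_z\|\psi_z\|^2\lesssim\mathcal E+R.\tag{4}$$

Expand $\|\psi_z\|^2$ over pairs of $z$-moves with a common end state or start state. Equal pairs contribute $2\sum j^2\le2\mathcal E$ in total. For the other pairs we use the fact that a switch disjoint from an arc $e$ changes $N(e)$ by at most $4$, and hence by a bounded factor.

*Disjoint pairs.* These come in 4-cycles $\pi,\pi^s,\pi^{st},\pi^t$, all of whose edges are $z$-moves. The four corner products sum to
$$\big(j(\pi,s)-j(\pi^t,s)\big)\big(j(\pi,t)-j(\pi^s,t)\big).$$
If $s$ has head $x$, then
$$|j(\pi,s)-j(\pi^t,s)|\lesssim\frac1{N_s}\Big(|\delta_\pi((x,z),t)|+\frac{\theta_s}{N_s}\Big).$$
By symmetry in $s$ and $t$, the total contribution is
$$\lesssim\sum_{z,\pi}\sum_{s,t}\frac{\delta_\pi((x,z),t)^2+\theta_s^2/N_s^2}{N_sN_t}.$$
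The arcs $(x,z)$ and $t$ are near, and $s$ has at most $N_s$ possible tails. So the first part is at most $H_0$. Since $\sum_t1/N_t\le a(z)\le N_s$, the second part is at most $\mathcal E$.

*Pairs sharing a rook.* Such a pair lies in a triple class $\Theta$ whose rows avoid $z$, and each class contains a bounded number of pairs. In the coordinates of $\Theta$, the possible switches are as follows.

| Head | Switches |
|---|---|
| $(2,2)$ | $123\mapsto213$ |
| $(3,3)$ | $123\mapsto132,\quad 123\mapsto321,\quad 213\mapsto231,\quad 213\mapsto312$ |
| $(2,3)$ | $132\mapsto312,\quad 231\mapsto321$ |
| $(3,2)$ | $132\mapsto231,\quad 312\mapsto321$ |

Let $y$ be a cell of the $3\times3$ submatrix with $y\to z$. At most two states of $\Theta$ contain $y$. If there are two, they differ by a switch $s$ disjoint from the arc $(y,z)$. This switch is near that arc, because the submatrix contains the tridiagonal cells and so is connected. Let $h(\Theta,z)^2$ be the sum of $\delta((y,z),s)^2$ over all such $y$. Then $\sum_{\Theta,z}h^2\le H_0$.

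Every $z$-move in $\Theta$ with head $y$ therefore has
$$j\lesssim\frac{\omega_\pi(y,z)+h}{N_\pi(y,z)},$$
where $\pi$ may be *any* state of $\Theta$ containing $y$. So for two moves with heads $y,y'$, and any states $\pi\ni y$ and $\pi'\ni y'$ of $\Theta$, the product of their values of $j$ is
$$\lesssim h^2+\frac{\omega_\pi(y,z)^2+\omega_{\pi'}(y',z)^2}{N_\pi(y,z)\,N_{\pi'}(y',z)}.\tag{5}$$
It remains to sum the fractions. The table shows that two adjacent edges fall under one of the following cases.

(i) *The heads are $(2,2),(3,3)$, or $(3,3),(3,3)$, or $(2,3),(3,2)$.* Take $\pi=\pi'$ to be $123$, $123$ or $132$ respectively. The last two possibilities force $\Theta$ to be full. In each case two distinct $z$-moves $s,t$ with these heads start at $\pi$, share a rook, and determine $\Theta$. By (2), the fractions sum to
$$\lesssim\sum_{z,\pi}\sum_s\frac{\theta_s^2}{N_s}\sum_{t\text{ meeting }s}\frac1{N_t}\le4\mathcal E .$$

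(ii) *The heads are $y=(3,3)$ and $y'\in\{(2,3),(3,2)\}$.* Take $\pi=123$ and $\pi'=132$. Then $\pi'=\pi^t$ for a $z$-move $t$ that has head $y$ and creates $y'$. Since $y'$ occurs as a head in $\Theta$, the table shows that $(1,1)\to y'$. Hence, given $(z,\pi,t,y')$, there are at most $N_{\pi'}(y',z)$ choices for the third rook, and so for $\Theta$. By Lemma 5(a), the fractions sum to
$$\lesssim\sum_z\sum_{z\text{-moves}}\frac{\theta_t^2+\rho^2}{N_t}\lesssim\mathcal E+R,$$
where $\rho$ refers to the class of the chain formed by $t$ and $z$.

This proves (4) and the lemma. ∎

## 5. Proof of Proposition 4 and Theorem 1

We first show that, in a typical arrangement of $\operatorname{In}(x)$, small curls force the inflow to be nearly uniform.

**Lemma 7.** *There are $p_0,C_1>0$ such that, for every $k\ge1$, at least a fraction $p_0$ of the permutations of size $k$ are* good *in the following sense. For all real weights $(u_v)$ on the rooks, with mean $\bar u$,*
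$$\sum_v|u_v-\bar u|\le C_1\sqrt Q,\qquad\text{where }Q=\sum_{\{v,v'\}\text{ crossing}}(u_v-u_{v'})^2 .$$

*Proof.* The decreasing permutation is good with $C_1=1$, so we may assume that $k$ is large.

Generate a uniform permutation from $k$ independent uniform points in the unit square, oriented like the matrix. Let $A$ and $A'$ be the sets of points in the north-east and south-west quarters. Every point of $A$ crosses every point of $A'$.

Let $n_v$ be the number of points of $A\cup A'$ that cross $v$. Given $v$, this number is binomial with parameters $k-1$ and $p_v$. If $v=(s,t)$ lies in the north-west quarter, then $p_v=(s+t)/2$. The south-east quarter is symmetric, and $p_v\ge1/4$ elsewhere. Thus $\Pr(p_v\le\xi)\lesssim\xi^2$, and
$$\mathbb E\sum_v\frac1{1+n_v}\le\mathbb E\frac1{p_v}\lesssim1,\qquad \mathbb E\,\#\{v:n_v=0\}=k\,\mathbb E(1-p_v)^{k-1}\lesssim\frac1k .$$
So with probability at least $1/2$ we have $|A|,|A'|\ge k/8$, all $n_v\ge1$, and $W:=\sum_v1/n_v\lesssim1$. We show that such a permutation is good.

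Let $u^*$ be the mean of $u$ on $A'$. The crossings between $A$ and $A'$ give
$$\sum_{v\in A\cup A'}(u_v-u^*)^2\le\frac Q{|A'|}+\frac Q{|A|}\le\frac{16Q}k .$$
Hence $\sum_{v\in A\cup A'}|u_v-u^*|\le4\sqrt Q$. For an arbitrary $v$, average the inequality $|u_v-u^*|\le|u_v-u_{v'}|+|u_{v'}-u^*|$ over the $n_v$ points $v'\in A\cup A'$ that cross $v$. Summing over $v$ and using Cauchy–Schwarz gives
$$\sum_v|u_v-u^*|\le\sqrt{2WQ}+4W\sqrt Q .$$
Replacing $u^*$ by $\bar u$ costs at most a factor $2$. ∎

Call a set of rooks good if it is empty or its permutation pattern is good. Call an arc $(x,z)$ *regular* if both $\operatorname{In}(x)$ and $\operatorname{Out}(z)$ are good. The *energy* of a family of pairs $(\pi,e)$ is the sum of $\omega_\pi(e)^2$ over the family.

*Proof of Proposition 4.* We may assume that $R\le\mathcal E$.

**Step 1: regular arcs carry a constant share of the energy.** Fix an arc $e=(x,z)$ of some state. Permute the columns within $\operatorname{In}(x)$ and within $\operatorname{Out}(z)$, keeping all other rooks fixed. By (N), this gives a set $X\cong S_{a(x)}\times S_{b(z)}$ of states. These sets partition the states containing $e$. The arc $e$ is regular in at least a fraction $p_0^2$ of $X$.

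The transposition Laplacian on $S_k$ has spectral gap $k$ for $k\ge2$ [DSh]. Hence the Laplacian on $X$ has gap at least $2$ whenever $|X|>1$. All switches within $X$ are disjoint from $e$ and near it. Writing $\bar\omega$ for the mean of $\omega_\pi(e)$ on $X$, we get
$$\sum_{e,X}\sum_{\pi\in X}(\omega_\pi(e)-\bar\omega)^2\le H_0 .$$
Comparing both the full sum and the sum over regular states with $|X|\bar\omega^2$ gives
$$\mathcal E\le C_0(\mathcal E_{\rm reg}+R),\tag{6}$$
where $\mathcal E_{\rm reg}$ is the energy of the regular arcs and $C_0\ge1$ is absolute.

**Step 2: discarding arcs of energy $\lesssim R$.** From now on $e=(x,z)$ is regular. Put
$$r(v)^2=D(v)^2+\sum_{\text{full }T\ni v}\operatorname{curl}(T)^2,$$
so that $\sum_{\pi,v}r(v)^2\lesssim R$. Let $M=12(C_1+1)$.

First discard $e$ if $O(x)\le Mr(x)$ or $I(z)\le Mr(z)$. The arcs leaving $x$ have energy at most $O(x)^2$, and those entering $z$ have energy at most $I(z)^2$. So the discarded energy is $\lesssim R$.

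For a surviving arc, $I(x)\ge O(x)-r(x)\ge O(x)/2>0$. If $x',x''\in\operatorname{In}(x)$ cross, then $\operatorname{curl}\{x',x'',x\}=|\omega(x',x)-\omega(x'',x)|$. As $\operatorname{In}(x)$ is good, every $A\subseteq\operatorname{In}(x)$ with $|A|\ge a(x)/3$ satisfies
$$\sum_{x'\in A}\omega(x',x)\ge\frac{I(x)}3-C_1r(x)\ge\frac{O(x)}4\ge\frac{\omega(e)}4 .\tag{7}$$
The mirror statement holds for $\operatorname{Out}(z)$.

Next discard $e$ if at least a third of $\operatorname{In}(x)$, or at least a third of $\operatorname{Out}(z)$, forms square chains with $e$. By (7) and its mirror, $\omega(e)^2$ is then at most four times the sum of $\omega\omega'$ over these chains. The discarded energy is again $\lesssim R$.

Finally, put $m=F(e)+1$. By (N),
$$m\ge\max\{a(z),\,b(x)\}.$$
For each full triple $T=\{x,y,z\}$ we have $\omega(e)\le w(x,y)+w(y,z)+\operatorname{curl}(T)$. Summing over $y$, and noting that $O(x)$ also counts $e$ itself, gives
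$$m\,\omega(e)\le O(x)+I(z)+\sum_{T\supset e}\operatorname{curl}(T).$$
Discard $e$ if the last sum is at least $m\omega(e)/3$. In that case Cauchy–Schwarz gives $\omega(e)^2\le9\sum_{T\supset e}\operatorname{curl}(T)^2$, so the discarded energy is $\lesssim R$.

Every remaining arc satisfies
$$m\,\omega(e)\le3\,O(x)\tag{8}$$
or the mirror inequality $m\omega(e)\le3I(z)$. By symmetry it suffices to treat (8).

**Step 3: the remaining arcs.** Let $K=144C_0$. There are three cases.

*Case 1: $m\ge Ka(x)$.* Since also $m\ge b(x)$, inequality (8) gives
$$\omega(e)^2\le\frac{9\,O(x)^2}{K\,a(x)\,b(x)} .$$
So the arcs of this kind leaving $x$ have energy at most
$$\frac{36\,I(x)^2}{K\,a(x)}\le\frac{36}K\sum_{x'\to x}\omega(x',x)^2 .$$
Their total energy is at most $36\mathcal E/K$.

*Case 2: $b(z)\ge\max\{3m,\,a(x)\}$.* Fewer than a third of the rooks in $\operatorname{Out}(z)$ form square chains with $e$. Fewer than $m\le b(z)/3$ form full chains. So at least $b(z)/3$ form path chains. Also $b(z)+d(x)\le3b(z)$. Hence $e$ contributes at least $\omega(e)^2/9$ to the left side of the mirror of (1).

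*Case 3: $m<Ka(x)$ and $b(z)<\max\{3m,\,a(x)\}$.* Here
$$N(e)\le2a(x)+4m\le6Ka(x).$$
If $p(e)\ge a(x)/3$, then $e$ contributes at least $\omega(e)^2/(18K)$ to the left side of (1).

Otherwise more than a third of $\operatorname{In}(x)$ forms full chains with $e$. Then $a(x)\le3m$, so $N(e)\le10m$. By (7) and (8), $q(e)\ge O(x)/4\ge m\omega(e)/12$. Hence $e$ contributes at least $\omega(e)^2/120$ to the left side of (1).

By Lemma 6, the arcs in Cases 2 and 3 have energy $\lesssim\sqrt{R\mathcal E}$. Including the mirror cases and the discarded arcs, we obtain
$$\mathcal E_{\rm reg}\le\frac{72}K\,\mathcal E+C\sqrt{R\mathcal E}.$$
By (6), $\mathcal E\le\mathcal E/2+C'\sqrt{R\mathcal E}$. Therefore $\mathcal E\lesssim R$. ∎

Propositions 3 and 4 give an absolute $c_0>0$ such that, for every $f$,
$$\|Lf\|^2\ge c_0\,\mathcal E+(H-H_0).\tag{9}$$

*Proof of Theorem 1.* Apply (9) to an eigenfunction and use $H\ge H_0$. This shows that every nonzero eigenvalue of $L$ is at least $c_0$. The eigenvalue $0$ is simple because the switch graph is connected.

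The switch graph has maximum degree at most $\binom n2$, so the eigenvalues of $L$ are at most $n(n-1)$. The nontrivial eigenvalues of $I-2L/n^2$ therefore lie in
$$[-1+2/n,\ 1-2c_0/n^2].$$
The mixing bound follows from the standard spectral estimate and $|\Omega|\le\Delta^n$. ∎

## 6. A log-Sobolev inequality and Theorem 2

For a nonnegative function $u$ on a finite set $X$, with mean $\bar u$, write $\operatorname{Ent}_X(u)=\sum_Xu\log(u/\bar u)$. Let $\alpha(B)$ be the largest $\alpha$ such that
$$\alpha\operatorname{Ent}_\Omega(f^2)\le\langle f,Lf\rangle\qquad\text{for all }f.$$

**Proposition 8.** $\alpha(B)\gtrsim1/(\Delta\log\Delta)$.

Since the identity is a state and rows are intervals, every cell $(i,j)\in B$ has $|i-j|<\Delta$. Also $\Delta\ge2$.

**Lemma 9.** *Let $\tau$ be a subset of a state, with all its row and column indices in an interval $J$. Then the set $X_\tau$ of states containing $\tau$ satisfies $|\Omega|\le\Delta^{|J|+2\Delta}|X_\tau|$.*

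*Proof.* Let $Y$ be the set of states that fix $J$ pointwise and map the set of indices below $J$ to itself.

Take a state containing $\tau$ and sort its other rooks. The result fixes every index outside $J$. Its restriction to $J$ can be inserted into any member of $Y$, so $|X_\tau|\ge|Y|$.

Now take any state and sort the rooks whose rows are within distance $\Delta$ of $J$. All earlier rows use columns below $J$, and all later rows use columns above $J$. So the result lies in $Y$. This map changes at most $|J|+2\Delta$ rows, so it is at most $\Delta^{|J|+2\Delta}$-to-one. ∎

*Proof of Proposition 8.* Among all square submatrices of $B$ with at least two states, including $B$ itself, choose one with the least constant $\alpha$. Call it $B$ from now on. It still satisfies (M) and has degrees at most $\Delta$.

We use Rothaus's alternative [SC, Theorem 2.2.3]. Either $\alpha$ is half the spectral gap of $L$, or there is a positive nonconstant $f$ with
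$$\sum_\Omega f^2=|\Omega|,\qquad Lf=\alpha f\log f^2 .$$
In the first case $\alpha\ge c_0/2$, and we are done.

In the second case, define for each arc $e$ of $\pi$
$$g_e(\pi)=f(\pi^e)-f(\pi),\qquad G_e(\pi)=\max\{f(\pi),f(\pi^e)\}.$$
For $s\ge t>0$, the inequality $t\log(s/t)\le s-t$ gives
$$(s-t)(s\log s^2-t\log t^2)\le(s-t)^2(\log s^2+2).$$
Therefore
$$\|Lf\|^2=\alpha\langle Lf,f\log f^2\rangle\le\alpha\sum_{\pi,e}g_e^2\log G_e^2+2\alpha\mathcal E.\tag{10}$$

Next we bound $H-H_0$ from below. For an arc $e$ of $\pi$, let $\tau$ consist of the rooks of $\pi$ that use a row or column adjacent, in the bipartite graph, to a column or row of $e$. This includes the two rooks of $e$. For fixed $e$, the sets $X_\tau$ partition the states containing $e$. The indices of $\tau$ lie in an interval of length $\lesssim\Delta$. So Lemma 9 gives
$$\log\big(|\Omega|/|X_\tau|\big)\le\Lambda,\qquad\text{with }\Lambda\lesssim\Delta\log\Delta .$$

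The set $X_\tau$ is the state space of a submatrix of $B$, so it satisfies the log-Sobolev inequality with constant $\alpha$. None of its switches is near $e$. Applying this inequality to $g_e$ and summing gives
$$H-H_0\ge\alpha\sum_{e,\tau}\operatorname{Ent}_{X_\tau}(g_e^2).$$
Now $\sum_{X_\tau}G_e^2\le\sum_\Omega f^2=|\Omega|$, so the mean of $G_e^2$ on $X_\tau$ is at most $\exp\Lambda$. By the variational formula for entropy,
$$\operatorname{Ent}_{X_\tau}(g_e^2)\ge\sum_{X_\tau}g_e^2\,(\log G_e^2-\Lambda).$$
Hence
$$H-H_0\ge\alpha\sum_{\pi,e}g_e^2\log G_e^2-\alpha\Lambda\mathcal E.\tag{11}$$

Insert (10) and (11) into (9). The logarithmic terms cancel, leaving $c_0\mathcal E\le\alpha(\Lambda+2)\mathcal E$. Since $f$ is nonconstant, $\mathcal E>0$, and the proposition follows. ∎

*Proof of Theorem 2.* Consider a reversible continuous-time chain with uniform stationary law, log-Sobolev constant $\alpha$ and spectral gap $\lambda$. By [DSC, Theorem 3.7], from any start it is within $L^2$-distance $\varepsilon$ of stationarity after time
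$$O\big(\alpha^{-1}\log\log(3|\Omega|)+\lambda^{-1}(1+\log\varepsilon^{-1})\big).$$
Apply this to the generator $-2L/n^2$. By Theorem 1, Proposition 8 and $|\Omega|\le n!$, this time is $O\big(n^2(\Delta\log\Delta\log n+\log\varepsilon^{-1})\big)$.

To pass to discrete time, expand the squared $L^2$-distance in eigenfunctions. A nonnegative eigenvalue satisfies $\beta^t\le\exp(-t(1-\beta))$, so it contributes no more than in continuous time. The negative eigenvalues contribute at most $|\Omega|(1-2/n)^{2t}$ in total. This is at most $\varepsilon^2$ once $t\ge n^2\log n+n\log\varepsilon^{-1}$. Total variation distance is at most half the $L^2$-distance, and the theorem follows. ∎
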